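\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}/2}}
\newcommand{\uu}{{(\!(u)\!)}}
\newcommand{\uuu}{{[\![u]\!]}}
\newcommand{\rC}{{\mathsf{C}}}
\newcommand{\rCn}{{\overline{\mathsf{C}}}}
\newcommand{\ck}{{\mathbf{sh}}}
\newcommand{\cK}{{\mathbf{Sh}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\eps}{\varepsilon}

\title[On the K\"unneth map and the canonical connection]{On the K\"unneth map and the canonical connection in periodic cyclic homology: a short proof of a theorem of Shklyarov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shklyarov's theorem that the K\"unneth map in periodic cyclic homology of differential $\ZZ$-graded algebras respects the canonical connections. The obstruction factors through the weight one part of the periodic cyclic complex of a polynomial extension, and this part is contractible. The proof requires no calculation with shuffles.
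\end{abstract}

\maketitle

\section{Introduction}

The Hodge filtration on the cohomology of a product of complex varieties is obtained from those of the factors by means of the K\"unneth isomorphism. Shklyarov \cite[Thm.~2.3]{Shk2} proved a non-commutative counterpart of this fact. The periodic cyclic homology of a differential $\ZZ$-graded (`dg') algebra is a vector space over $k\uu$, on which the Hodge filtration is replaced by a lattice and a connection in the variable $u$ \cite{KKP,Shk1}. The K\"unneth map visibly preserves the lattices. The theorem says that it respects the connections as well, up to a homotopy at the level of complexes. As shown in \cite[Sect.~3]{Shk2}, this includes the Thom--Sebastiani theorem for the Gauss--Manin connections of isolated singularities.

The original proof introduces a homotopy built from triple sums of restricted shuffle products and verifies it by a long combinatorial calculation \cite[Lemma~2.5 and Appendix~A]{Shk2}. A recent extension to a class of $A_\infty$-algebras, due to Azubuike \cite{Az}, also relies on explicit calculations. Our aim is to show that the theorem follows formally from the naturality of the K\"unneth map and the Cartan homotopy formula for derivations, which is the formula that makes the connection well defined in the first place.

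The reason is as follows. The failure of the K\"unneth map to commute with the connections is a natural morphism of complexes, and each of its terms applies the differential $d$ of one of the algebras exactly once. Adjoin a central variable $t$ to each algebra and replace this one occurrence of $d$ by $td$, {\it leaving the differentials of the complexes unchanged}. We get a morphism of complexes which returns the original one at $t=1$ and takes values in chains of degree one in the new variables. On such chains the Euler derivation acts as the identity. By the Cartan formula, its action is also homotopic to zero.

The ingredients are classical. The Cartan formula is due to Rinehart \cite{Ri}, Goodwillie \cite{Goo} and Getzler \cite{Get}; we reprove it in Appendix~\ref{app} so that the signs can be checked. Contracting the positive weights of a periodic cyclic complex with the Euler derivation is Goodwillie's idea \cite{Goo} (see also \cite[Sect.~4.1]{Lod}). A similar contractibility underlies Kaledin's construction of the Gauss--Manin connection \cite{Kal}, \cite[Sect.~3]{PVV}, and the canonical connection itself originates in a one-parameter rescaling of the algebra \cite[Sect.~2.2.5]{KKP}. What we add is the factorization of the obstruction through weight one. Beyond the construction of the cyclic complex, the only result we quote without proof is that the K\"unneth map is a morphism of complexes. This is presupposed by the theorem, and is quoted in \cite{Shk2} as well.

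\medskip

{\bf Conventions.} The ground field $k$ may have any characteristic other than $2$ (in \cite{Shk2} it is $0$). Algebras and their homomorphisms are unital, derivations are $k$-linear and either even or odd, and all tensor products are over $k$. We write $|v|$ for the parity of $v$ and $\Pi$ for the change of parity. Commutators and tensor products obey the Koszul sign rule. Our signs agree with those of \cite{Shk2}.

\section{Preliminaries and the main theorem}

\subsection{The cyclic complexes}

Let $(A,d)$ be a dg algebra. The space $\rC_n(A)=A\otimes(\Pi A)^{\otimes n}$ of chains of {\it length} $n$ is spanned by the tensors $a=a_0[a_1|\ldots|a_n]$. Given a derivation $D$ of $A$, put
\begin{align*}
\tau a&=(-1)^{|\Pi a_0|\sum_{i\geq1}|\Pi a_i|}a_1[a_2|\ldots|a_n|a_0], & ha&=1[a_0|\ldots|a_n],\\
\mu^{(0)}a&=(-1)^{|a_0|}a_0a_1[a_2|\ldots|a_n], & D^{(0)}a&=Da_0[a_1|\ldots|a_n],
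\end{align*}
with $\mu^{(0)}=0$ for $n=0$. Further, put $\mu^{(i)}=\tau^{-i}\mu^{(0)}\tau^i$, $D^{(i)}=\tau^{-i}D^{(0)}\tau^i$ and, on $\rC_n(A)$,
\[
b(\mu)=\sum_{i=0}^n\mu^{(i)},\qquad L_D=\sum_{i=0}^nD^{(i)},\qquad N=\sum_{i=0}^n\tau^i,\qquad \gamma=n\cdot\mathrm{id}.
\]
The normalized complex $\rCn(A)$ is the quotient of $\bigoplus_n\rC_n(A)$ by the span of the tensors with $a_i=1$ for some $i\geq1$. It is a mixed complex, that is, it carries two anti-commuting differentials, namely $b=b(\mu)+L_d$ and $B=hN$. We write
\[
\partial=b+uB,
\]
where $u$ is an even variable. The complexes $(\rCn(A)\uuu,\partial)$ and $(\rCn(A)\uu,\partial)$ compute the negative and the periodic cyclic homology of $A$.

\subsection{The K\"unneth map}

Let $A'$ and $A''$ be dg algebras, viewed as subalgebras of $A'\otimes A''$. The K\"unneth map is
\[
\psi=\ck+u\,\cK:(\rCn(A')\otimes\rCn(A''))\uu\to\rCn(A'\otimes A'')\uu,
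\]
where, for $a'=a'_0[a'_1|\ldots|a'_n]$, $a''=a''_0[a''_1|\ldots|a''_m]$ and $\nu=\sum_{i\geq1}|\Pi a'_i|$,
\begin{align*}
\ck(a'\otimes a'')&=(-1)^{\nu|a''_0|}\,(a'_0\otimes a''_0)\,\mathit{sh}[a'_1|\ldots|a'_n|a''_1|\ldots|a''_m],\\
\cK(a'\otimes a'')&=(-1)^{\nu+|a'_0|}\,1\,\mathit{Sh}[a'_0|\ldots|a'_n|a''_0|\ldots|a''_m].
\end{align*}
Here $\mathit{sh}$ is the sum over all shuffles of the two groups of entries. In $\mathit{Sh}$ one sums over all cyclic permutations of each group, followed by all shuffles in which $a'_0$ precedes $a''_0$. The signs are the Koszul signs for the shifted parities.

If an operator $P$ is defined on both $\rCn(A')$ and $\rCn(A'')$, we write $P$ also for $P\otimes1+1\otimes P$ on their tensor product. If $P$ is defined on $\rCn(A'\otimes A'')$ too, this gives a meaning to $[P,\psi]=P\psi-\psi P$. We will use three properties of $\psi$.
\begin{itemize}
\item[(K1)] For any two dg algebras, $[\partial,\psi]=0$.
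\item[(K2)] The map $\psi$ does not depend on the differentials of $A'$ and $A''$, and it commutes with algebra homomorphisms. If the algebras carry additional $\mathbb Z$-gradings, it preserves the total degree of a chain.
\item[(K3)] $[\gamma,\psi]=2u\,\frac{d\psi}{du}$.
\end{itemize}
The first is the standard fact mentioned in the Introduction; see \cite[Sect.~4.3]{Lod} and, for the graded case, \cite[Sect.~4]{GJ}. The second is visible from the formulas. The third says that $\ck$ preserves the length and $\cK$ raises it by $2$.

\subsection{The Cartan formula and the canonical connection}

For a derivation $D$ of $A$, put $I_D=e(D)+uE(D)$ where, on chains of length $n$,
\[
e(D)=-\mu^{(0)}D^{(1)},\qquad E(D)=-\sum_{i=1}^n\sum_{j=0}^{n-i}h\tau^{-j}D^{(i)}
\]
(both vanish for $n=0$). The parity of $I_D$ is opposite to that of $D$. Since $D(1)=0$, the operators $I_D$ and $L_D$ descend to the normalized complex.

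\begin{proposition}[Cartan homotopy formula \cite{Ri,Goo,Get}]\label{cartan}
If $[d,D]=0$, then on $\rCn(A)\uu$
\begin{equation}\label{C}
[\partial,I_D]=-uL_D .
\end{equation}
\end{proposition}

A proof is given in Appendix~\ref{app}.

Following \cite{Shk1}, we call an even operator $\nabla=\frac d{du}+\cA$, $\cA\in\mathrm{End}(\rC)\uu$, a {\it $u$-connection} on a mixed complex $(\rC,b,B)$ if $[\nabla,\partial]=\frac1{2u}\partial$. The canonical $u$-connection on $\rCn(A)$ is
\begin{equation}\label{conn}
\nabla_A=\frac d{du}+\frac{I_d}{2u^2}-\frac{\gamma}{2u}.
\end{equation}
The required relation follows from \eqref{C} and $[\gamma,\partial]=uB-b(\mu)$. This is the connection of \cite[Prop.~2.1]{Shk2}, where $L_d$, $e(d)$, $E(d)$ are denoted by $b(\delta)$, $e(\delta)$, $E(\delta)$. With our convention, \eqref{conn} is also the formula for the $u$-connection $\nabla_{A'}\otimes1+1\otimes\nabla_{A''}$ on $\rCn(A')\otimes\rCn(A'')$.

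\subsection{The main result}

Consider two mixed complexes $\rC^1,\rC^2$ with $u$-connections $\frac d{du}+\cA_1$ and $\frac d{du}+\cA_2$. A {\it morphism} between them is a $k\uu$-linear morphism of complexes $\phi:(\rC^1\uu,\partial)\to(\rC^2\uu,\partial)$ for which
\[
[\nabla,\phi]:=\frac{d\phi}{du}+\cA_2\phi-\phi\cA_1
\]
is homotopic to $0$.

\begin{theorem}[Shklyarov]\label{main}
For any dg algebras $A'$ and $A''$, the K\"unneth map is a morphism of mixed complexes with $u$-connections
\[
\psi:\bigl(\rCn(A')\otimes\rCn(A''),\ \nabla_{A'}\otimes1+1\otimes\nabla_{A''}\bigr)\to\bigl(\rCn(A'\otimes A''),\ \nabla_{A'\otimes A''}\bigr).
\]
\end{theorem}

\noindent{\bf Proof.} By \eqref{conn} and (K3), $[\nabla,\psi]=\frac1{2u^2}[I_d,\psi]$. So we have to show that $[I_d,\psi]$ is homotopic to $0$.

Adjoin even central variables $t',t''$ with $dt'=dt''=0$, and regard $A'[t']$ and $A''[t'']$ as dg algebras {\it over $k$}. Let $D$ denote the odd derivation $t'd$ of $A'[t']$, the odd derivation $t''d$ of $A''[t'']$, and the derivation $D\otimes1+1\otimes D$ of their tensor product. In all three cases $[d,D]=0$ and $D^2=0$. Consider the even operator
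\[
X=[I_D,\psi]:\bigl(\rCn(A'[t'])\otimes\rCn(A''[t''])\bigr)\uu\to\rCn(A'[t']\otimes A''[t''])\uu .
\]

\smallskip
{\it Step 1: $X$ is a morphism of complexes.} Both $d$ and $d+D$ are differentials on our algebras, and $\psi$ is the same for both. Subtracting (K1) for $d$ from (K1) for $d+D$ gives $[L_D,\psi]=0$. Hence, by (K1) and \eqref{C},
\[
[\partial,X]=[[\partial,I_D],\psi]=-u[L_D,\psi]=0 .
\]

\smallskip
{\it Step 2: $[I_d,\psi]$ factors through $X$.} Let $\iota$ denote the inclusions of the algebras into their polynomial extensions, and $p$ the evaluations at $t'=t''=1$. They are homomorphisms of dg algebras, so they induce morphisms of complexes, which we denote by the same letters. We have $p\psi=\psi p$ by (K2), and $pI_D=I_d\,p$ because $p\circ D=d\circ p$. Since $p\iota=\mathrm{id}$,
\[
pX\iota=[I_d,\psi]\,p\iota=[I_d,\psi].
\]

\smallskip
{\it Step 3: $X\iota$ is homotopic to $0$.} Call the total degree of a chain in $t',t''$ its {\it weight}. The image of $\iota$ has weight $0$, the map $\psi$ preserves the weight, and $I_D$ raises it by $1$. So the image of $X\iota$ has weight $1$. The Euler derivation $W=t'\frac{d}{dt'}+t''\frac{d}{dt''}$ of $A'[t']\otimes A''[t'']$ commutes with $d$, and $L_W$ multiplies a chain by its weight. By \eqref{C} and Step~1,
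\[
X\iota=L_WX\iota=-u^{-1}[\partial,I_W]X\iota=-u^{-1}[\partial,I_WX\iota].
\]

\smallskip
Composing the last equality with $p$ and using Step~2, we obtain
\begin{equation}\label{H}
[\nabla,\psi]=\partial H+H\partial,\qquad H=-\frac1{2u^3}\,p\,I_W\,[I_D,\psi]\,\iota .
\end{equation}
This proves the theorem. \hfill$\blacksquare$

\begin{remark}
The homotopy $H$ is a Laurent polynomial in $u$, it is natural in $A'$ and $A''$, and each of its coefficients changes the length by a fixed amount. Therefore \eqref{H} also holds for the completed complexes, in which the direct sum over the lengths is replaced by the product, compatibly with the map from the sum to the product. This recovers the completed version of the theorem \cite[Remark~2.4]{Shk2}.
\end{remark}

\begin{remark}
The formulas for $\ck$ and $\cK$ entered the proof only through (K1)--(K3). The theorem thus holds for any other K\"unneth map with these three properties.
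\end{remark}

\section{Relation to negative cyclic homology}

The operator $u^2\nabla_A$ has no pole and acts on the negative cyclic homology, which may have $u$-torsion. The homotopy constructed in \cite{Shk2} shows that $\psi$ respects this action too, although this is not part of the statement of the theorem. The same is true of the homotopy \eqref{H}.

\begin{corollary}
The operator $u^2H$ is polynomial in $u$. Consequently, the map induced by $\psi$ from the cohomology of $(\rCn(A')\otimes\rCn(A''))\uuu$ to that of $\rCn(A'\otimes A'')\uuu$ commutes with $u^2\nabla$.
\end{corollary}

\noindent{\bf Proof.} By \eqref{H}, it suffices to see that the constant term $[e(D),\ck]$ of $[I_D,\psi]$ vanishes. This is an observation from \cite{Shk2}. For odd $D$ we have
\[
e(D)(a_0[a_1|\ldots|a_n])=a_0Da_1[a_2|\ldots|a_n].
\]
Hence, in $e(D)\,\ck$, the shuffles that begin with $a'_1$ add up to $\ck\,(e(D)\otimes1)$, and those that begin with $a''_1$ add up to $\ck\,(1\otimes e(D))$. The signs match because $|Da|=|\Pi a|$. \hfill$\blacksquare$

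\appendix

\section{Proof of Proposition \ref{cartan}}\label{app}

The proposition is a special case of \cite[Eq.~(2.1)]{Get}, and nothing in this appendix is new. We compute on the unnormalized space $\rC_n(A)$, with $B=hN$, and pass to $\rCn(A)$ at the end. Put
\[
\eps=(-1)^{|D|},\qquad b'=\sum_{j=0}^{n-1}\mu^{(j)},\qquad D_l=\sum_{i=1}^lD^{(i)},\qquad F=\sum_{l=1}^n\tau^{l+1}D_l .
\]
Since $\tau^{n+1}=1$, we have $E(D)=-hF$. For odd $P$, the commutator $[P,I_D]$ is $PI_D+\eps I_DP$.

Identify $a_0[a_1|\ldots|a_n]$ with $\Pi a_0\otimes\ldots\otimes\Pi a_n$. Then, with Koszul signs, $\tau$ is the cyclic permutation, $h$ inserts the odd element $\Pi1$ on the left, and $D^{(i)}$ applies $\Pi x\mapsto\Pi Dx$ to the factor $i$. For $j<n$, the operator $\mu^{(j)}$ applies the odd map $\Pi x\otimes\Pi y\mapsto(-1)^{|x|}\Pi(xy)$ to the factors $j,j+1$, while $\mu^{(n)}=\mu^{(0)}\tau^{-1}$. Operations on disjoint factors super-commute. The Leibniz rule, associativity and the unit axiom therefore give
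\begin{gather}
\mu^{(j)}(D^{(j)}+D^{(j+1)})=\eps D^{(j)}\mu^{(j)},\qquad \mu^{(j)}\mu^{(0)}=-\mu^{(0)}\mu^{(j+1)}\qquad(0\leq j<n),\label{A1}\\
b(\mu)h=1-\tau^{-1}-hb',\qquad \mu^{(0)}D^{(1)}h=\eps D^{(0)},\label{A2}
\end{gather}
and, for $1\leq l\leq n$,
\begin{equation}\label{A3}
\mu^{(j)}D_l=
\begin{cases}
\eps D_{l-1}\mu^{(0)}+\mu^{(0)}D^{(1)}, & j=0,\\
\eps D_{l-1}\mu^{(j)}, & 0<j<l,\\
\eps D_l\,\mu^{(j)}, & l<j\leq n.
\end{cases}
\end{equation}

The operator $L_d$ super-commutes with $\tau$, $h$, $\mu^{(0)}$ and, since $[d,D]=0$, with $D^{(0)}$. So $[L_d,I_D]=0$, and it remains to compute the three coefficients of
\[
[b(\mu)+uB,\ e(D)+uE(D)].
\]

\smallskip
{\it The coefficient of $u^0$.} It lowers the length by $2$, so we may assume $n\geq2$. By \eqref{A1} and \eqref{A3},
\begin{align*}
b(\mu)\mu^{(0)}D^{(1)}&=-\mu^{(0)}\sum_{j=1}^n\mu^{(j)}D^{(1)},\\
\eps\mu^{(0)}D^{(1)}b(\mu)&=\mu^{(0)}\sum_{j=1}^n\mu^{(j)}D^{(1)}+\mu^{(0)}(\mu^{(0)}+\mu^{(1)})D^{(2)}.
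\end{align*}
The last term vanishes by \eqref{A1}. Adding the two lines gives $[b(\mu),e(D)]=0$.

\smallskip
{\it The coefficient of $u^1$.} Telescoping in $l$ and using $\tau^iD^{(i)}=D^{(0)}\tau^i$, we find
\begin{equation}\label{A4}
(1-\tau^{-1})F=\sum_{i=1}^n(1-\tau^i)D^{(i)}=L_D-D^{(0)}N .
\end{equation}
The definition of $\mu^{(j)}$, together with $\tau^{n+1}=1$ on $\rC_n(A)$ and $\tau^n=1$ on $\rC_{n-1}(A)$, gives
\[
b'\tau^{l+1}=\tau^l\sum_{0\leq j<l}\mu^{(j)}+\tau^{l+1}\sum_{l<j\leq n}\mu^{(j)}.
\]
Multiply this on the right by $D_l$, sum over $l$ and apply \eqref{A3}:
\begin{align}
b'F&=N\mu^{(0)}D^{(1)}+\eps\sum_{l=2}^{n}\tau^lD_{l-1}\sum_{j<l}\mu^{(j)}+\eps\sum_{l=1}^{n-1}\tau^{l+1}D_l\sum_{j>l}\mu^{(j)}\notag\\
&=N\mu^{(0)}D^{(1)}+\eps Fb(\mu).\label{A5}
\end{align}
The second equality is obtained by replacing $l$ with $l+1$ in the first sum. Now \eqref{A2}, \eqref{A4} and \eqref{A5} yield
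\begin{align*}
-[b(\mu),E(D)]&=(1-\tau^{-1})F-h\bigl(b'F-\eps Fb(\mu)\bigr)=L_D-D^{(0)}N-hN\mu^{(0)}D^{(1)},\\
-[B,e(D)]&=hN\mu^{(0)}D^{(1)}+\eps\mu^{(0)}D^{(1)}hN=hN\mu^{(0)}D^{(1)}+D^{(0)}N .
\end{align*}
Hence $[b(\mu),E(D)]+[B,e(D)]=-L_D$.

\smallskip
{\it The coefficient of $u^2$.} Both $B$ and $E(D)$ take values in the span of the chains $1[\ldots]$. Both annihilate such chains in $\rCn(A)$, because they move the entry $a_0$, unchanged, inside the brackets. Hence $[B,E(D)]=0$ on $\rCn(A)$. \hfill$\blacksquare$

\end{document}
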